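\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sz}{\mathrm{Sz}(\R)}
\newcommand{\mus}{\mu_{\mathbf{s}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\beginpf}{\noindent{\bf Proof.} }

\begin{document}

\title[Scattering under the Szeg\H{o} condition]{A short proof of scattering for one-dimensional Dirac operators under the Szeg\H{o} condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bessonov's theorem that a Dirac operator on the half-line has complete modified wave operators whenever its spectral measure satisfies the Szeg\H{o} condition.
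\end{abstract}

\maketitle

\section{Introduction}\label{s1}
\noindent Let $q_1$, $q_2$ be real locally integrable functions on $\R_+=[0,+\infty)$. They define the Dirac operator
$$
\Di_Q: X\mapsto JX'+QX,\qquad J=\sm{0&-1\\1&0},\qquad Q=\sm{q_1&q_2\\q_2&-q_1}.
$$
It is self-adjoint in $L^2(\R_+,\C^2)$ on the domain of all locally absolutely continuous $X=\sm{X_1\\X_2}$ for which $X$ and $JX'+QX$ are square integrable and $X_2(0)=0$. We write $\Di_0$ when $Q=0$. For $z\in\C$, let $\Psi=\sm{\Psi_1\\\Psi_2}$ solve
\begin{equation}\label{cp}
J\tfrac{\partial}{\partial s}\Psi(s,z)+Q(s)\Psi(s,z)=z\Psi(s,z),\qquad \Psi(0,z)=\sm{1\\0}.
\end{equation}
This solution is entire in $z$ and real for real $z$. According to the eigenfunction expansion theorem \cite{LS}, there is a unique measure $\mu$ on $\R$, the spectral measure of $\Di_Q$, such that the transform
\begin{equation}\label{ft}
(\F_QX)(z)=\frac{1}{\sqrt\pi}\int_{\R_+}\langle X(s),\Psi(s,\bar z)\rangle_{\C^2}\,ds
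\end{equation}
extends from compactly supported $X$ to a unitary map of $L^2(\R_+,\C^2)$ onto $L^2(\mu)$. This map turns $\Di_Q$ into multiplication by $x$. (Inner products are linear in the first argument.) One always has $(1+x^2)^{-1}\in L^1(\mu)$, and $\mu=dx$ for $Q=0$.

Write $\mu=w\,dx+\mus$ with $\mus$ singular, and fix a Borel set $E$ of full Lebesgue measure with $\mus(E)=0$. The Szeg\H{o} condition, denoted by $\mu\in\sz$, reads
$$
\int_\R\frac{\log w(x)}{1+x^2}\,dx>-\infty.
$$
When it holds, there is a unique outer function $D_\mu$ in the upper half-plane $\C^+$ with $|D_\mu|^2=w$ almost everywhere on $\R$ and $D_\mu(i)>0$. It is called the Szeg\H{o} function of $\mu$.

\medskip

A basic question of scattering theory is whether the wave operators, that is, the strong limits
$$
W_\pm(\Di_Q,\Di_0)=\lim_{t\to\mp\infty}e^{it\Di_Q}e^{-it\Di_0},
$$
exist, and whether they are complete, meaning that their range is the absolutely continuous subspace of $\Di_Q$. The case $Q\in L^1$ is covered by trace class theory \cite{RS}. Christ and Kiselev \cite{ChK} treated $Q\in L^p$ with $p<2$. Denisov \cite{Den04} reached $p=2$ and expressed the limits through $D_\mu$. For general $\mu\in\sz$ the limits can fail to exist because of an oscillating phase, as follows from examples of Teplyaev \cite{Tep}; see Section 14 in \cite{Den06}. Bessonov \cite{Bes} compensated for this phase by a rotation that depends on the space variable. For a real function $\phi$ on $\R_+$, put
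\begin{equation}\label{mwo}
W^m_\pm(\Di_Q,\Di_0)=\lim_{t\to\mp\infty}e^{it\Di_Q}\Sigma_\phi e^{-it\Di_0},\qquad
\Sigma_\phi X=\sm{\cos\phi&\sin\phi\\-\sin\phi&\cos\phi}X.
\end{equation}
The purpose of this paper is to give a short proof of his main result, Theorem~1 in \cite{Bes}. We state it with an explicit choice of $\phi$.

\begin{Thm}\label{t1}
Suppose that $q_1,q_2\in L^1_{loc}(\R_+)$ are real and that the spectral measure $\mu$ of $\Di_Q$ is in $\sz$. Let $\phi$ be the continuous argument of the nowhere vanishing function $s\mapsto\Psi_1(s,-i)-i\Psi_2(s,-i)$, with $\phi(0)=0$. Then both strong limits \eqref{mwo} exist, are complete, and are given by
\begin{equation}\label{main}
W^m_-(\Di_Q,\Di_0)=\F_Q^{-1}\chi_ED_\mu^{-1}\F_0,\qquad
W^m_+(\Di_Q,\Di_0)=\F_Q^{-1}\chi_E\ov{D_\mu^{-1}}\F_0.
\end{equation}
For $q_1=0$ we have $\phi=0$, so the same conclusions hold for $W_\pm(\Di_Q,\Di_0)$.
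\end{Thm}

The proof in \cite{Bes} rests on asymptotics of eigenfunctions for real values of the spectral parameter. To obtain them, it passes to canonical systems and de Branges chains, extends the entropy function of \cite{BD20} to non-diagonal Hamiltonians, proves a continuous version of a theorem of Khrushchev \cite{Kh}, and constructs regularized Krein functions. Bessonov and Denisov \cite{BD23} later developed a scattering theory for general canonical systems. From it they deduced a version of Theorem \ref{t1} with a scalar phase, as well as the necessity of the Szeg\H{o} condition. Their work builds on \cite{Bes,BD20,BD21} and again uses a theorem of Khrushchev type. For recent results on Jacobi matrices, where the free dynamics is dispersive, see Denisov and Young \cite{DY}.

\medskip

We use none of these tools, and no asymptotics on the real line. Instead we follow a single state $Y$, whose transform is the normalized reproducing kernel at $i$ of the Hardy space with weight $w$. Cauchy's formula gives its evolution inside the light cone exactly:
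$$
(e^{-it\Di_Q}Y)(s)=2D_\mu(i)\,e^{-t}\,\Psi(s,-i),\qquad 0<s<t.
$$
The part outside the cone tends to zero. Comparing norms then yields all we need to know about $\Psi(\cdot,-i)$. Since the corresponding free state is cyclic, this one trajectory determines the wave operators. Apart from the eigenfunction expansion, the only results we quote are three textbook facts on Hardy spaces.

Several ingredients are known. The role of the phase of the solution at one nonreal point appears in \cite{Tep,Den06,Bes}. Lemma \ref{l3} is the Christoffel--Darboux identity for Krein systems, and relation \eqref{sz} is a form of Krein's analogue of Szeg\H{o}'s theorem \cite{Kr,Tep,Den06}. The same reproducing kernel is used in Section 2.3 of \cite{Bes} to get an upper bound. The use of the F.~and M.~Riesz theorem in Lemma \ref{l5} is borrowed from classical proofs of the Szeg\H{o}--Kolmogorov--Krein theorem, cf.\ \cite{Hof}. Finite propagation speed is central to \cite{LP} and \cite{BD23}, and reduction to a cyclic vector is a standard device of scattering theory. Our contribution is the observation that the formula above reduces Theorem \ref{t1} to these elementary ingredients.

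\medskip

Section \ref{s2} contains preliminaries. The trajectory of $Y$ is described in Section \ref{s3}, and Theorem \ref{t1} is deduced in Section \ref{s4}. Two standard lemmas are proved in the Appendix.

\section{Hardy spaces and Dirac systems}\label{s2}
Nothing in this section depends on the Szeg\H{o} condition. Norms and inner products without a subscript are those of $L^2(\R_+,\C^2)$. We put $q=q_1+iq_2$.

\subsection{Hardy spaces} We identify functions in $H^p=H^p(\C^+)$ with their boundary values. The following facts are classical; see, e.g., Chapter II in \cite{Gar}.
\begin{itemize}
\item[(H1)] (Cauchy) If $f\in H^2$, then $\int_\R\frac{f(x)}{1+ix}\,dx=2\pi f(i)$ and $\int_\R\frac{f(x)}{1-ix}\,dx=0$.
\item[(H2)] (Smirnov) If $f$ is in $H^1$ or $H^\infty$, $g$ is outer, and $fg\in L^2(\R)$, then $fg\in H^2$.
\item[(H3)] (F.~and M.~Riesz) If a finite complex measure $\nu$ on $\R$ satisfies $\int_\R e^{i\tau x}\,d\nu=0$ for all $\tau\ge0$, then $\nu=f\,dx$ with $f\in H^1$.
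\end{itemize}

\subsection{Growth of solutions and propagation speed} The next two lemmas are well known. Their proofs are in the Appendix.

\begin{Lem}\label{l1}
For $s\ge0$ and $z\in\C$ we have $\|\Psi(s,z)\|_{\C^2}\le\exp\bigl(s|\Im z|+\int_0^s|q|\bigr)$.
\end{Lem}

\begin{Lem}\label{l2}
If $X\in L^2(\R_+,\C^2)$ is supported on $[0,r]$ and $t\ge0$, then $e^{-it\Di_Q}X$ is supported on $[0,r+t]$.
\end{Lem}

\subsection{The solution at the point $-i$} Let $v=\sm{1\\i}$. The vectors $v$, $\bar v$ are orthogonal and have length $\sqrt2$. Moreover,
$$
Jv=-iv,\qquad Qv=q\bar v,\qquad \Sigma_\phi v=e^{i\phi}v.
$$
Define scalar functions $a$, $b$, $\rho$ on $\R_+$ by
\begin{equation}\label{ab}
\Psi(s,-i)=\frac{e^s}{2}\bigl(a(s)v+b(s)\bar v\bigr),\qquad \rho(s)=2\Bigl(\int_0^s|b|^2\Bigr)^{1/2}.
\end{equation}

\begin{Lem}\label{l3}
For every $t\ge0$ we have
\begin{equation}\label{cd}
|a(t)|^2-|b(t)|^2=\rho(t)^2=4e^{-2t}\int_0^t\|\Psi(s,-i)\|^2_{\C^2}\,ds.
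\end{equation}
The function $a$ has no zeros, and it is positive if $q_1=0$.
\end{Lem}
\beginpf In the basis $v$, $\bar v$, problem \eqref{cp} with $z=-i$ becomes
$$
a'=-i\bar qb,\qquad b'=-2b+iqa,\qquad a(0)=b(0)=1.
$$
Hence $(|a|^2-|b|^2)'=4|b|^2$, which gives the first equality. The second follows from
$$
(e^{2s}\rho^2)'=2e^{2s}(|a|^2+|b|^2)=4\|\Psi(s,-i)\|^2_{\C^2}.
$$
Since $b(0)=1$, we have $|a(t)|\ge\rho(t)>0$ for $t>0$. If $q_1=0$, the system for $a$, $b$ has real coefficients. Then $a$ is real, and by continuity it is positive. \qed

\medskip

By \eqref{ab}, we have $e^sa(s)=\Psi_1(s,-i)-i\Psi_2(s,-i)$. So the function $\phi$ in Theorem~\ref{t1} is well defined, $a=|a|e^{i\phi}$, and $\phi=0$ when $q_1=0$.

\section{Evolution of the reproducing kernel}\label{s3}
Assume that $\mu\in\sz$, and set
\begin{equation}\label{Y}
k_0(x)=\frac{1}{\sqrt\pi\,(1-ix)},\qquad k=\chi_ED_\mu^{-1}k_0,\qquad Y=\F_Q^{-1}k.
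\end{equation}
Since $\chi_E\,d\mu=|D_\mu|^2\,dx$, we have $\|Y\|=\|k\|_{L^2(\mu)}=\|k_0\|_{L^2(\R)}=1$.

\begin{Lem}\label{l4}
For every $t>0$ and almost all $s\in[0,t]$,
$$
(e^{-it\Di_Q}Y)(s)=2D_\mu(i)\,e^{-t}\,\Psi(s,-i).
$$
\end{Lem}
\beginpf Let $X\in L^2(\R_+,\C^2)$ be supported on $[0,t]$, and put $F(z)=e^{itz}(\F_QX)(z)$. Lemma \ref{l1} shows that $F\in H^\infty$. Also $F\in L^2(\mu)$, so $FD_\mu\in L^2(\R)$, and $FD_\mu\in H^2$ by (H2). Now (H1) and \eqref{ft} give
\begin{align*}
(X,e^{-it\Di_Q}Y)&=(F,k)_{L^2(\mu)}=\frac1{\sqrt\pi}\int_\R\frac{F(x)D_\mu(x)}{1+ix}\,dx\\
&=2\sqrt\pi\,D_\mu(i)F(i)=2D_\mu(i)\,e^{-t}\int_0^t\langle X(s),\Psi(s,-i)\rangle_{\C^2}\,ds.
\end{align*}
As $X$ is arbitrary and $D_\mu(i)$ is real, this proves the lemma. \qed

\begin{Lem}\label{l5}
We have $\|\chi_{(t,\infty)}e^{-it\Di_Q}Y\|\to0$ as $t\to+\infty$.
\end{Lem}
\beginpf The operators $\chi_{(t,\infty)}e^{-it\Di_Q}$ are contractions, so
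$$
\mathcal L=\Bigl\{Z\in L^2(\R_+,\C^2):\ \lim_{t\to+\infty}\|\chi_{(t,\infty)}e^{-it\Di_Q}Z\|=0\Bigr\}
$$
is a closed subspace. It therefore suffices to show that every $h\in L^2(\mu)$ orthogonal to $\F_Q\mathcal L$ is orthogonal to $k$.

If $X$ is supported on $[0,r]$, then $e^{ir\Di_Q}X\in\mathcal L$. Indeed, by Lemma \ref{l2} the function $e^{-i(t-r)\Di_Q}X$ is supported on $[0,t]$ for all $t\ge r$. For $0<\eps<1$, put
$$
X_\eps=\frac{\sqrt\pi}{\eps}\chi_{[0,\eps]}\sm{1\\0},\qquad
F_\eps(x)=e^{i\eps x}(\F_QX_\eps)(x)=\frac{e^{i\eps x}}{\eps}\int_0^\eps\Psi_1(s,x)\,ds.
$$
Then $F_\eps\to1$ pointwise as $\eps\to0$, and $|F_\eps|\le\exp\int_0^1|q|$ on $\R$ by Lemma \ref{l1}.

Taking $X=X_\eps$ and $r=\eps+\tau$, we see that $e^{i\tau x}F_\eps\in\F_Q\mathcal L$ for all $\tau\ge0$. The measure $F_\eps\bar h\,d\mu$ is finite, because $F_\eps,h\in L^2(\mu)$. Thus (H3) applies to it and gives
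\begin{equation}\label{riesz}
F_\eps\bar h\,d\mu=f_\eps\,dx,\qquad f_\eps=F_\eps\bar hw\in H^1.
\end{equation}
The function $D_\mu^{-1}$ is outer, and $|f_\eps D_\mu^{-1}|^2=|F_\eps|^2|h|^2w$ is integrable. So $f_\eps D_\mu^{-1}\in H^2$ by (H2), and (H1) yields
$$
\int_\R F_\eps k\bar h\,d\mu=\frac1{\sqrt\pi}\int_\R\frac{f_\eps(x)D_\mu^{-1}(x)}{1-ix}\,dx=0.
$$
Letting $\eps\to0$, we get $(k,h)_{L^2(\mu)}=0$ by dominated convergence. \qed

\medskip

Together, the two lemmas show that $Y$ turns into a travelling wave whose profile depends on $Q$ only through $\phi$.

\begin{Lem}\label{l6}
Let $G_t(s)=\chi_{[0,t]}(s)e^{s-t}v$. Then $\|e^{-it\Di_Q}Y-\Sigma_\phi G_t\|\to0$ as $t\to+\infty$.
\end{Lem}
\beginpf Write $c=D_\mu(i)$. By Lemma \ref{l4} and \eqref{cd}, we have $\|\chi_{[0,t]}e^{-it\Di_Q}Y\|=c\rho(t)$. Since $\|e^{-it\Di_Q}Y\|=1$, Lemma \ref{l5} implies
\begin{equation}\label{sz}
\lim_{t\to+\infty}c\rho(t)=1.
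\end{equation}
In particular, $b\in L^2(\R_+)$. On $(t,\infty)$ the function $G_t$ vanishes, and Lemma \ref{l5} applies. On $[0,t]$, Lemma \ref{l4} and \eqref{ab} give
$$
e^{-it\Di_Q}Y-\Sigma_\phi G_t=e^{s-t}\bigl((c|a|-1)e^{i\phi}v+cb\,\bar v\bigr).
$$
From $|a|^2=\rho^2+|b|^2$ we get $0\le|a|-\rho\le|b|$, so $\bigl|c|a|-1\bigr|\le|c\rho-1|+c|b|$. Hence the squared norm of this difference over $[0,t]$ is at most
$$
4\int_0^te^{-2u}\bigl(c\rho(t-u)-1\bigr)^2\,du+6c^2\int_0^te^{2(s-t)}|b(s)|^2\,ds.
$$
Both integrals tend to zero by dominated convergence: the first by \eqref{sz} and the bound $0\le c\rho\le1$, the second because $b\in L^2(\R_+)$. \qed

\section{Proof of Theorem \ref{t1}}\label{s4}
\noindent{\bf Proof of Theorem \ref{t1}.} Set
$$
W(t)=e^{it\Di_Q}\Sigma_\phi e^{-it\Di_0},\qquad V=\F_Q^{-1}\chi_ED_\mu^{-1}\F_0,\qquad Y_0=\F_0^{-1}k_0.
$$
The operators $W(t)$ are unitary. Multiplication by $\chi_ED_\mu^{-1}$ maps $L^2(\R)$ isometrically onto $\chi_EL^2(\mu)$, so $V$ is an isometry onto the absolutely continuous subspace of $\Di_Q$. We also have $VY_0=Y$ and $Ve^{i\tau\Di_0}=e^{i\tau\Di_Q}V$ for $\tau\in\R$.

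For the zero potential, $D_\mu=1$, $\phi=0$, and the state \eqref{Y} is $Y_0$. Applying Lemma~\ref{l6} to both $\Di_0$ and $\Di_Q$, we obtain
$$
\|W(t)Y_0-Y\|\le\|e^{-it\Di_0}Y_0-G_t\|+\|\Sigma_\phi G_t-e^{-it\Di_Q}Y\|\to0,\qquad t\to+\infty.
$$
Consequently, for every $\tau\in\R$,
$$
W(t)e^{i\tau\Di_0}Y_0=e^{i\tau\Di_Q}W(t-\tau)Y_0\to e^{i\tau\Di_Q}Y=Ve^{i\tau\Di_0}Y_0.
$$
The vectors $e^{i\tau\Di_0}Y_0$ span a dense subspace. Indeed, if $f\in L^2(\R)$ is orthogonal to all functions $e^{i\tau x}k_0$, then $k_0\bar f\in L^1(\R)$ has zero Fourier transform, and so $f=0$. It follows that $W(t)\to V$ strongly as $t\to+\infty$. This is the first formula in \eqref{main}.

Complex conjugation commutes with $\Di_Q$, $\Di_0$, $\Sigma_\phi$, $\F_Q$, and $\F_0$. Therefore, for every $X\in L^2(\R_+,\C^2)$,
$$
W(-t)X=\ov{W(t)\ov X}\to\ov{V\ov X}=\F_Q^{-1}\chi_E\ov{D_\mu^{-1}}\F_0X,\qquad t\to+\infty.
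$$
This is the second formula in \eqref{main}. Both operators have range $\F_Q^{-1}\chi_EL^2(\mu)$, so they are complete. Finally, if $q_1=0$, then $\phi=0$ by Lemma \ref{l3}, and $\Sigma_\phi$ is the identity. \qed

\bigskip

\noindent{\bf Remark.} The argument also gives the two results of \cite{BD23} mentioned in the introduction. First, $\Sigma_\phi G_t=e^{i\phi}G_t$, so the proof is unchanged if $\Sigma_\phi$ is replaced by the scalar factor $e^{i\phi}$ for $t\to+\infty$ and by $e^{-i\phi}$ for $t\to-\infty$.

Second, let $Q$ be arbitrary, and suppose that $W(t)$ has a strong limit $W$ as $t\to+\infty$ for some measurable $\phi$, with either kind of modification. (The case $t\to-\infty$ reduces to this one by conjugation.) Take $X=\chi_{[0,1]}v$. From $(\F_0X)(x)=\pi^{-1/2}\int_0^1e^{-isx}\,ds$ we see that $e^{-it\Di_0}X=\chi_{[t,t+1]}v$ for $t\ge0$. Hence $h=\F_QWX$ is a nonzero vector orthogonal to $\F_Q\mathcal L$. The derivation of \eqref{riesz} did not use the Szeg\H{o} condition, and $f_\eps\ne0$ for small $\eps$. Since $|f_\eps|^2=w\cdot|F_\eps h|^2w$, we have $\log w\ge2\log|f_\eps|-|F_\eps h|^2w$. The last term is integrable, and a nonzero function in $H^1$ has a finite logarithmic integral. Thus $\mu\in\sz$.

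\section{Appendix}
\noindent{\bf Proof of Lemma \ref{l1}.} By \eqref{cp}, $\Psi'=-zJ\Psi+JQ\Psi$. The number $\langle J\Psi,\Psi\rangle_{\C^2}$ is purely imaginary, and the matrix $JQ$ has norm $|q|$. Therefore
$$
\tfrac{\partial}{\partial s}\|\Psi\|^2_{\C^2}=2\Re\langle\Psi',\Psi\rangle_{\C^2}\le2(|\Im z|+|q|)\|\Psi\|^2_{\C^2},
$$
and Gronwall's inequality gives the claim. \qed

\medskip

\noindent{\bf Proof of Lemma \ref{l2}.} Choose a smooth nondecreasing function $\eta$ that vanishes on $(-\infty,r]$, is positive on $(r,\infty)$, and is constant on $[r+1,\infty)$. Put $\eta_t(s)=\eta(s-t)$. Multiplication by $\eta_t$ preserves the domain of $\Di_Q$, and $\Di_Q\eta_t-\eta_t\Di_Q=\eta_t'J$ there. For $Z$ in this domain and $u=e^{-it\Di_Q}Z$, we get
$$
\tfrac{d}{dt}(\eta_tu,u)=-(\eta_t'u,u)+(\eta_t'\,iJu,u)\le0,
$$
because $\eta_t'\ge0$ and $iJ$ is a Hermitian matrix of norm one. So $(\eta_tu,u)\le(\eta Z,Z)$ for $t\ge0$. By density, this inequality holds for all $Z\in L^2(\R_+,\C^2)$. For $Z=X$ its right side is zero, hence $u$ vanishes almost everywhere on $(r+t,\infty)$. \qed

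\end{document}
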